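\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\ip}[1]{\left\langle#1\right\rangle}
\newcommand{\dbar}{\bar\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Sobolev Orders of the Bergman Projection]{The Possible Sobolev Orders of the Bergman Projection on Stein Domains that are not Hyperconvex}
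\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $0<r<\frac12$, Harrington constructed a relatively compact, non-hyperconvex Stein domain with real-analytic boundary in a flat K\"ahler surface on which the Bergman projection on $(p,0)$-forms is continuous in $W^s$ for $s<r$ but sends some smooth form outside $W^r$. We determine all $r\in[0,\infty]$ for which such a domain exists. For $p=2$ every value occurs. For $p=0$ the values are exactly $[0,\frac12]\cup\{1,\infty\}$. For $p=1$ there are exactly five more: $\frac6{11}$, $\frac47$, $\frac35$, $\frac23$ and $\frac34$. For each $p$, every finite value occurs in all sufficiently large dimensions.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega$ be a relatively compact domain with smooth boundary in a Hermitian manifold $M$ of complex dimension $n\geq2$. We write $A^2_{p,0}(\Omega)$ for the space of square-integrable holomorphic $(p,0)$-forms, $P^p$ for the orthogonal projection onto it, and $W^s$ for the $L^2$ Sobolev space of order $s$.

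For pseudoconvex $\Omega\subset\C^n$, Berndtsson and Charpentier \cite{BeCh00} used a bounded plurisubharmonic exhaustion function to prove that $P^p$ is continuous in $W^s$ for small $s>0$. See \cite{Har24b} for a version on Hermitian manifolds. On worm domains, Barrett \cite{Bar92} showed that continuity fails for large $s$, and Christ \cite{Chr96} showed that $C^\infty(\overline\Omega)$ is not preserved.

In a general manifold, a smoothly bounded Stein domain need not be hyperconvex; that is, it may have no bounded plurisubharmonic exhaustion function. The basic examples are due to Diederich and Ohsawa \cite{DiOh82}. They were studied by Barrett \cite{Bar86a} and by Kiselman \cite{Kis91}, who proved that their Bergman projections do not preserve smoothness. Harrington \cite{Har24a} obtained sharp Sobolev estimates in this setting. To state his result we use the following terminology.

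\begin{defn}
A domain $\Omega\subset M$ is \emph{admissible} if
\begin{enumerate}
\item $M$ is a flat K\"ahler manifold,
\item $\Omega$ is relatively compact and has real-analytic boundary,
\item $\Omega$ is Stein but not hyperconvex.
\end{enumerate}
For $0<r<\infty$, we say that $P^p$ has \emph{order $r$} if it is continuous in $W^s$ for all $0\leq s<r$ and $P^pf\notin W^r$ for some $f\in C^\infty_{p,0}(\overline\Omega)$. It has \emph{order $0$} if for some such $f$ the form $P^pf$ lies in no $W^s$ with $s>0$. It has \emph{order $\infty$} if it is continuous in every $W^s$, $s\geq0$. We denote by $R_p$ the set of orders of $P^p$ that occur on admissible domains of dimension two.
\end{defn}

The main theorem of \cite{Har24a} says that $(0,\frac12)\subset R_p$ for $p\in\{0,1,2\}$. We will compute all three sets.

\begin{thm}\label{thm:main}
We have
\begin{align*}
R_0&=[0,\tfrac12]\cup\{1,\infty\},\\
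R_1&=[0,\tfrac12]\cup\set{\tfrac6{11},\tfrac47,\tfrac35,\tfrac23,\tfrac34}\cup\{1,\infty\},\\
R_2&=[0,\infty].
\end{align*}
On an admissible domain of dimension two, $P^p$ preserves $C^\infty_{p,0}(\overline\Omega)$ only if $\partial\Omega$ is Levi-flat and every element of $A^2_{p,0}(\Omega)$ is parallel.
\end{thm}

Our example of order $\infty$ lies in a complex torus and has $A^2(\Omega)=\C$. The last sentence of the theorem shows that some such degeneracy is unavoidable. The five exceptional values in $R_1$ also require a Levi-flat boundary. The gaps in $R_0$ and $R_1$ can be filled by raising the dimension:

\begin{thm}\label{thm:higher}
Let $n\geq2$ and $0\leq r<\infty$. There is an admissible domain of dimension $n$ on which $P^p$ has order $r$ in each of the following cases:
\begin{enumerate}
\item $p=n$;
\item $p=0$, and $r\leq\frac n4$ or $r=\frac n2$;
\item $n\geq4r+p+3$.
\end{enumerate}
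\end{thm}

We do not determine the exact set of orders for a fixed $n\geq3$, and we do not claim that $P^p$ has an order on every admissible domain.

In Sections \ref{sec:models} and \ref{sec:model_projection} we attach a model domain to every lattice in $\C$ and compute its orders. The domains of \cite{Har24a} correspond to certain rectangular lattices. The use of Fourier series to reduce the problem to a fiber goes back to \cite{Kis91}, and the higher-dimensional defining function resembles the one in \cite{BaSa12}. In Section \ref{sec:geometry} we show that the boundary of any admissible domain of dimension two contains elliptic curves, along which the domain agrees with a model to first order. Section \ref{sec:exponents} relates regularity to the expansions of holomorphic forms at these curves. If the boundary is not Levi-flat, the models alone decide the regularity of $P^p$ on smooth forms (Theorem \ref{thm:nonflat}). If it is Levi-flat, the question becomes a Riemann--Roch problem, which is solved in Sections \ref{sec:flat} and \ref{sec:examples}. The Levi-flat domains that appear are variants of the examples of Nemirovskii \cite{Nem99} and of Ohsawa's Levi scrolls \cite{Ohs06}.

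Throughout, $\delta$ is the distance to the boundary and $\N_0=\{0,1,2,\dots\}$. Forms are differentiated coefficientwise in flat coordinates. We will use the estimate
\begin{equation}\label{eq:JK}
\norm{F}_{W^s}\leq C\left(\norm{F}_{L^2}+\norm{\delta^{1-s}\nabla F}_{L^2}\right),\qquad 0<s<1,
\end{equation}
whose two sides are comparable when $F$ is holomorphic \cite[Section 4]{JeKe95}.

\section{Model Domains}\label{sec:models}

\begin{defn}
Let $\Lambda\subset\C$ be a lattice and $E=\C/\Lambda$. Write $z=(z_1,z')\in\C^{n-1}$ and $\zeta=\xi+i\eta\in\C$. Let $M_\Lambda$ be the quotient of Euclidean $\C^n$ by the isometries
\[
(z_1,z',\zeta)\mapsto\left(e^{i\re\lambda}z_1,\,e^{\frac i2\re\lambda}z',\,\zeta+\lambda\right),\qquad\lambda\in\Lambda.
\]
Set $u=(e^{-i\xi}z_1,e^{-i\xi/2}z')$. Then $(u,\zeta)$ is a real-analytic, volume-preserving identification of $M_\Lambda$ with $\C^{n-1}\times E$. We define
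\[
\Omega_\Lambda=B\times E,\qquad B=\set{u:|u|^2<2\re u_1}.
\]
\end{defn}

The derivatives $\partial_\xi$, $\partial_\eta$ and $X=\partial/\partial\zeta$ will always be taken with $z$ fixed. Observe that $\theta=\arg u_1=\im(\log z_1-i\zeta)$ is pluriharmonic.

\begin{lem}\label{lem:max}
Let $u_0\neq0$ lie on the $u_1$-axis. If $\psi$ is plurisubharmonic near the set $\set{tu_0:0<t\leq1}\times E$ and bounded above on it, then its supremum over this set is attained where $t=1$.
\end{lem}

\begin{proof}
The set is swept out by the holomorphic half-planes
\[
w\mapsto(z,\zeta)=(e^{w+i\re\zeta_0}u_0,\zeta_0-iw),\qquad\re w\leq0,
\]
on which $u=e^{\re w}u_0$. Apply the Phragm\'en--Lindel\"of principle.
\end{proof}

\begin{prop}
$\Omega_\Lambda$ is admissible.
\end{prop}

\begin{proof}
Let $\rho=2\re u_1-|u|^2$. The function $e^\eta\rho=2\re(z_1e^{-i\zeta})-|ze^{-i\zeta/2}|^2$ is plurisuperharmonic, so $-\log\rho$ is plurisubharmonic. Hence $-\log\rho+|z|^2+\theta^2$ is a strictly plurisubharmonic exhaustion function. Lemma \ref{lem:max} rules out a bounded plurisubharmonic exhaustion function. The other conditions are clear.
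\end{proof}

The characters of $E$ are $e_\gamma(\zeta)=e^{i\re(\bar\gamma\zeta)}$, where $\gamma$ runs over the dual lattice
\[
\Lambda^*=\set{\gamma:\re(\bar\gamma\lambda)\in2\pi\Z\text{ for all }\lambda\in\Lambda}.
\]
Any lattice can occur as $\Lambda^*$. Assign to the global forms $e^{-i\xi}dz_1$, $e^{-i\xi/2}dz_j$ ($2\leq j\leq n-1$) and $d\zeta$ the weights $1$, $\frac12$ and $0$. Their $p$-fold wedge products $\Theta$ form an orthogonal frame of constant length, and we let $\wt\Theta$ be the sum of the weights of the factors. Set
\[
\mathcal R=u_1\frac\partial{\partial u_1}+\frac12\sum_{j\geq2}u_j\frac\partial{\partial u_j}.
\]
For holomorphic $g$ we have $\frac\partial{\partial\bar\zeta}g(u)=-\frac i2\mathcal Rg$, while $\frac{\partial}{\partial\bar\zeta}e_\gamma=\frac i2\gamma e_\gamma$. Therefore $g(u)e_\gamma\Theta$ is a holomorphic form if and only if
\begin{equation}\label{eq:CR}
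g\text{ is holomorphic and }\mathcal Rg=ag,\qquad\text{where }a=\gamma-\wt\Theta.
\end{equation}

\section{The Bergman Projection on the Models}\label{sec:model_projection}

Let $\Pi_a$ be the orthogonal projection of $L^2(B)$ onto the solutions of \eqref{eq:CR}. By Taylor expansion in $u'$, every solution is a series in the functions
\[
g_{a,\alpha}(u)=u_1^{a-|\alpha|/2}(u')^\alpha,\qquad\alpha\in\N_0^{n-2}.
\]

\begin{lem}\label{lem:ball}
Let $s\geq0$.
\begin{enumerate}
\item $g_{a,\alpha}\in W^s(B)$ if and only if $s<\frac n2+\re a$ or $a-\frac{|\alpha|}2\in\N_0$. In particular, $\Pi_a=0$ when $\re a\leq-\frac n2$.
\item If $s<r$, the operators $\Pi_a$ with $\frac n2+\re a\geq r$ are uniformly bounded on $W^s(B)$.
\end{enumerate}
\end{lem}

\begin{proof}
In the coordinates $v=(1-u_1,u')$, $B$ is the unit ball. For a holomorphic function with homogeneous expansion $g=\sum g_j$ in $v$, and for $s\in\R$, set $\norm g_s^2=\sum(1+j)^{2s}\norm{g_j}^2_{L^2}$. It is classical that for $s\geq0$ this norm is equivalent to the $W^s$ norm, and that the Bergman projection of the ball is bounded on $W^s$. We may therefore restrict $\Pi_a$ to holomorphic functions.

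Let $g=g_{a,\alpha}$, $m=|\alpha|$ and $A_k=|(\frac m2-a)_k|^2/k!$, where $(x)_k$ is the rising factorial. The binomial series gives
\[
\norm g_s^2=\pi^{n-1}\alpha!\sum_{k\geq0}A_k\frac{(1+k+m)^{2s}}{\Gamma(n+k+m)}.
\]
Unless this series terminates, its terms are comparable to $k^{2s-2\re a-n-1}$ for large $k$. This proves (1).

Gauss's formula for ${}_2F_1$ at $1$ states that, for real $c>-2\re a$,
\[
G(c):=\sum_{k\geq0}\frac{A_k}{\Gamma(c+k+m)}=\frac{\Gamma(c+2\re a)}{|\Gamma(c+\frac m2+a)|^2},
\]
with $1/\Gamma$ understood as an entire function. By Stirling's formula there are constants depending only on $n$ and $s$ such that, for all $j\in\N_0$,
\[
\frac{(1+j)^{2s}}{\Gamma(n+j)}\leq\frac C{\Gamma(n-2s+j)}+\frac{C'}{\Gamma(n+j)},\qquad
\frac{(1+j)^{-2s}}{\Gamma(n+j)}\leq\frac C{\Gamma(n+2s+j)}.
\]
Using also $\norm g_{-s}\leq\norm g_0$, we obtain
\begin{equation}\label{eq:ratio}
\frac{\norm g_s^2\norm g_{-s}^2}{\norm g_0^4}\leq C+C\frac{G(n-2s)G(n+2s)}{G(n)^2}=C+C\frac{|Q(n+\frac m2+a)|^2}{Q(n+2\re a)},
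\end{equation}
where
\[
Q(w)=\frac{\Gamma(w)^2}{\Gamma(w-2s)\Gamma(w+2s)}=\prod_{k\geq0}\left(1-\frac{4s^2}{(w+k)^2}\right).
\]
The product shows that $Q$ is bounded on $\re w\geq1$, and that $Q(w)\geq Q(2r)>0$ for real $w\geq2r$. So \eqref{eq:ratio} is bounded independently of $a$ and $\alpha$.

The projection onto $\C g$ has norm at most $\norm g_s\norm g_{-s}/\norm g_0^2$ with respect to $\norm\cdot_s$. Terms with different powers $(u')^\alpha$ are orthogonal for all of these norms, so (2) follows.
\end{proof}

\begin{thm}\label{thm:model}
On $\Omega_\Lambda$, the projection $P^p$ has order
\[
r_p(\Lambda)=\inf\left((0,\infty)\cap\set{\tfrac n2+\re\gamma-\wt\Theta:\gamma\in\Lambda^*,\ \deg\Theta=p}\right).
\]
\end{thm}

\begin{proof}
For $f=\sum f_{\gamma,\Theta}(u)e_\gamma\Theta$ we have
\[
\norm f^2_{W^s}\asymp\sum\left(\norm{f_{\gamma,\Theta}}^2_{W^s(B)}+|\gamma|^{2s}\norm{f_{\gamma,\Theta}}^2_{L^2(B)}\right).
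\]
Translations of $E$ are holomorphic isometries of $\Omega_\Lambda$. By \eqref{eq:CR}, $P^p$ therefore acts on $f_{\gamma,\Theta}$ as $\Pi_{\gamma-\wt\Theta}$. Lemma \ref{lem:ball} gives continuity for $s<r_p(\Lambda)$.

Fix a nonzero $\chi\geq0$ in $C_c^\infty(B)$ that depends only on $u_1$ and $|u'|$. Suppose that $a=\gamma-\wt\Theta$ is not real and $\re a>-\frac n2$. Then $P^p$ maps $f_a=\chi u_1^ae_\gamma\Theta$ to a nonzero multiple of $u_1^ae_\gamma\Theta$, which is not in $W^{n/2+\re a}$.

If the group $\re\Lambda^*$ is discrete, each of its values is taken infinitely often, so the infimum is attained by some nonreal $a$. Otherwise the group is dense. In that case choose nonreal $a_k$ with $\re a_k\downarrow-\frac n2$, and let $f=\sum\epsilon_kf_{a_k}$ with $\epsilon_k>0$ so small that the sum converges in $C^\infty$. Then $P^pf$ lies in no $W^s$ with $s>0$.
\end{proof}

\begin{cor}\label{cor:values}
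For $n=2$, the numbers $r_2(\Lambda)$ fill $[0,\infty)$. Moreover $r_0(\Lambda)=r_1(\Lambda)$, and these numbers fill exactly $[0,\frac12]\cup\{1\}$.
\end{cor}

\begin{proof}
If $\re\Lambda^*$ is dense, all three numbers vanish. If $\re\Lambda^*=\nu\Z$ with $\nu>0$, then $r_2=\nu$, $r_0$ is the least positive element of $1+\nu\Z$, and $r_1=\min\{r_0,\nu\}=r_0$. For $\nu\geq1$ we get $r_0=1$. For $\nu<1$ we get $r_0\leq\min\{\nu,1-\nu\}\leq\frac12$, with $r_0=1-\nu$ when $\nu\geq\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
For $r=0$ take $\re\Lambda^*$ dense. For $r>0$ take $\re\Lambda^*=\nu\Z$ as follows. If $p=n$, the only weight is $\frac n2$, and we set $\nu=r$. If $p=0$, set $\nu=\frac n2-r$ when $r\leq\frac n4$, and $\nu=\frac n2$ when $r=\frac n2$. If $p\geq1$ and $n\geq4r+p+3$, the weights are $\frac{p-1}2$, $\frac p2$ and $\frac{p+1}2$. Set $\nu=\frac{n-p-1}2-r\geq r+1$. The least positive elements of the three cosets are then $r+1$, $r+\frac12$ and $r$.
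\end{proof}

\begin{rem}
The domain $\Omega_\mu$ of \cite{Har24a} is $\Omega_\Lambda$ for $\Lambda=2\pi\mu\Z+4\pi i\Z$, up to a constant factor on $|d\zeta|^2$ that does not affect $P^p$. Hence $P^0$ has order $1+\frac{1-\lceil\mu\rceil}\mu$ there. The January 2024 version of \cite{Har24a} has $\lfloor\mu\rfloor$ in this formula, but the least integer greater than $-\mu$ is $1-\lceil\mu\rceil$. The main theorem of that paper remains true. That paper asks whether $P^0$ is always at least as regular as $P^n$. The answer is no: for $\mu=\frac52$ the two orders are $\frac15$ and $\frac25$.
\end{rem}

\section{Boundary Geometry}\label{sec:geometry}

From here through Section \ref{sec:flat}, $\Omega$ is a relatively compact Stein domain with real-analytic boundary in a flat K\"ahler surface $M$. The boundary is pseudoconvex. Since $\Omega$ has a Morse exhaustion function with indices at most two, $\partial\Omega$ is connected and $\pi_1(\partial\Omega)\to\pi_1(\overline\Omega)$ is onto.

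A \emph{line} is the image of a nonconstant holomorphic map $\C\to M$ that is affine in flat coordinates. Let $K$ be the union of the lines contained in $\partial\Omega$. A limit of such lines is again one, so $K$ is compact.

\begin{lem}\label{lem:normal}
$K$ is a finite disjoint union of elliptic curves, and it contains every compact smooth complex curve in $\partial\Omega$. After scaling the metric, each component $S$ of $K$ has a neighborhood $U$ that is holomorphically isometric to $\{|z|<c\}\subset M_{\Lambda_S}$ for some lattice $\Lambda_S$. Here $S=\{z=0\}$, and
\begin{equation}\label{eq:normal}
\Omega\cap U=\{\rho>0\}\quad\text{for a smooth function }\rho=\re u+O(|u|^2).
\end{equation}
\end{lem}

\begin{proof}
The exponential map extends a line in $\partial\Omega$ to a holomorphic local isometry $\Phi:\{|z|<c\}\times\C\to M$. The signed distance to $\partial\Omega$ pulls back to
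\[
\rho=\re(ze^{-i\ell(\zeta)})+O(|z|^2),
\]
uniformly in $\zeta$, where $\ell$ is real and has bounded gradient. The functions $\epsilon^{-1}\rho(\epsilon z,\zeta)$ converge in $C^2_{\rm loc}$, so $\{|\arg z-\ell|<\frac\pi2\}$ is pseudoconvex. Its two sides show that $\ell$ is both subharmonic and superharmonic. By Liouville's theorem $\ell$ is affine. It is not constant, since otherwise $\Phi(\epsilon e^{i\ell},\cdot)$ would be a relatively compact entire curve in a Stein manifold.

Any line in $\partial\Omega$ through $\Phi(z_0,\zeta_0)$ gives an affine line through $(z_0,\zeta_0)$ on which $\rho=0$ as long as $|z|<c$. This affine line cannot cross $\{z=0\}$, because a real hypersurface has only one complex tangent line at each point. So it is $\{z=z_0\}$. Choosing $\zeta$ with $z_0e^{-i\ell(\zeta)}=|z_0|$ gives $|z_0|\leq C|z_0|^2$, and hence $z_0=0$ if $c$ is small.

Thus $\Phi^{-1}(K)=\{z=0\}$, so $K$ is a compact complex submanifold whose components are flat tori. After a similarity we may assume that $\ell=\xi$. The deck transformations preserve the inner normal $e^{i\xi}$, so they are the ones defining $M_\Lambda$.

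Finally, let $S\subset\partial\Omega$ be a compact smooth complex curve. Its conormal bundle has the nowhere vanishing smooth section $\partial\rho$, so it has degree zero. As a holomorphic subbundle of the flat bundle $T^*M|_S$, it has nonpositive curvature, which vanishes identically only if the subbundle is parallel. Hence $S$ is totally geodesic, and $S\subset K$.
\end{proof}

A boundary point has \emph{finite type} if the complex tangent vector fields and their iterated brackets span the tangent space there. At such a point $x$ there is a local peak function \cite{BeFo78}: a function $h$, continuous on $\overline\Omega$ and holomorphic on $\Omega$ near $x$, with $h(x)=1$ and $|h|<1$ elsewhere.

\begin{lem}\label{lem:type}
Suppose that $\partial\Omega$ is not Levi-flat. Then every point of $\partial\Omega\setminus K$ has finite type. For each compact $Y\subset\partial\Omega\setminus K$ there is a plurisubharmonic function in $C^\infty(\overline\Omega)$ that is strictly plurisubharmonic near $Y$.
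\end{lem}

\begin{proof}
By Nagano's theorem \cite{Nag66}, the closed set $I$ of points of infinite type is the union of the two-dimensional orbits of the complex tangent fields, and these orbits are complex curves. Near $x\in I$, take a real-analytic frame $L_1,L_2$ of the complex tangent bundle and a real-analytic transverse arc $x(t)$ with $x(0)=x$. In the chart $(a,b,t)\mapsto\exp(aL_1+bL_2)x(t)$, the set $I$ is a union of level sets of $t$. The Levi form vanishes on these level sets and is not identically zero, so they are isolated. Thus $I$ is a compact smooth curve, and $I\subset K$.

Let $h$ be a peak function at $x\in Y$, and let $\nu$ be the inner normal at $x$. Fix a small ball about $x$. For small $t>0$, the function $y\mapsto|h(y+t\nu)|^2+t|y-x|^2$ is smooth and strictly plurisubharmonic on the part of $\overline\Omega$ in this ball, and it is larger at $x$ than on the sphere. Compose it with a smooth convex increasing function that vanishes up to an intermediate value, and extend by zero. A finite sum of such functions is as required.
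\end{proof}

If $\partial\Omega$ is Levi-flat, real-analyticity gives local holomorphic coordinates $(\tau,w)$ in which $\Omega=\{\im\tau>0\}$. The level sets of $\tau$ define a holomorphic foliation $\mathcal F$ near $\partial\Omega$ that extends the Levi foliation.

\begin{prop}\label{prop:hyperconvex}
$\Omega$ is hyperconvex if and only if $K=\emptyset$.
\end{prop}

\begin{proof}
If $K\neq\emptyset$, apply \eqref{eq:normal} and Lemma \ref{lem:max}. Now let $K=\emptyset$.

Suppose that $\partial\Omega$ is not Levi-flat, and fix a ball $B_0\Subset\Omega$. If $h$ peaks at $x$ and $A$ is large, then $\max\{A(|h|-1),-1\}$ extends to a continuous plurisubharmonic function that equals $-1$ on $B_0$ and $0$ at $x$. The regularized supremum of these functions over $x\in\partial\Omega$ is a bounded exhaustion function.

Suppose that $\partial\Omega$ is Levi-flat. We use positivity of the normal bundle, as in \cite{OhSi98,Bru08}. Let $\Delta$ be the leafwise Laplacian. The function $\kappa=\Delta\log|d\tau|\geq0$ is well defined on $\partial\Omega$, and it vanishes on a whole leaf only if that leaf is a line.

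We claim that $\kappa+\Delta h>0$ for some smooth $h$. If not, the Hahn--Banach theorem gives a probability measure $m$ with $\int\Delta h\,dm=0$ for all $h$ and $\int\kappa\,dm\leq0$. The support of such a harmonic measure is a union of leaves \cite{Gar83}, and this contradicts $K=\emptyset$.

Extend $h$ smoothly and put $\phi=h-\log\delta$. Locally $\phi=\psi-\log\im\tau$, where $\psi$ is smooth and $\Delta\psi=\kappa+\Delta h>0$ on $\partial\Omega$. Near $\partial\Omega$, the complex Hessian of $\phi$ therefore dominates a multiple of $|d\tau|^2/(\im\tau)^2+|dw|^2$, and hence a multiple of $|\partial\phi|^2$. For small $\epsilon,c>0$, the function $\max\{-e^{-\epsilon\phi},-c\}$, extended by $-c$, is a bounded plurisubharmonic exhaustion function.
\end{proof}

From now on we assume that $\Omega$ is admissible, so that $K\neq\emptyset$.

\section{Exponents}\label{sec:exponents}

Fix a component $S$ of $K$. By \eqref{eq:normal}, $\Omega$ contains $\Sigma\times E$ for a small disc $\Sigma=\{|u-\epsilon|<\epsilon\}$. By \eqref{eq:CR}, a $(p,0)$-form $F$ that is holomorphic on $\Omega$ near $S$ has a Fourier expansion
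\begin{equation}\label{eq:expansion}
F=\sum_\Theta\ \sum_{a\in\Lambda_S^*-\wt\Theta}c_{a,\Theta}(F)\,u^ae_{a+\wt\Theta}\,\Theta\qquad\text{on }\Sigma\times E.
\end{equation}
We call $a$ an \emph{exponent} of $F$ if $c_{a,\Theta}(F)\neq0$ for some $S$ and $\Theta$. In flat coordinates the corresponding term is $z^ae^{\zeta\im a}$ times a constant form, so $X$ multiplies it by $\im a$.

The series converges absolutely on each torus $\{u_0\}\times E$ with $u_0\in\Sigma$. Consequently, for any such $u_0$, all exponents of $F$ at $S$ satisfy $\re a\geq b$ if and only if
\begin{equation}\label{eq:ray}
|F|=O(|z|^b)\quad\text{on }\set{tu_0:0<t\leq1}\times E.
\end{equation}

\begin{lem}\label{lem:exponent}
Let $a\notin\N_0$. If $a$ is an exponent of a form in $W^s$, $s\geq0$, then $s<1+\re a$. If $a$ is an exponent of a form in $A^2_{p,0}(\Omega)$, then it is an exponent of $P^pf$ for some smooth, compactly supported $f$, and so $P^pf\notin W^{1+\re a}$.
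\end{lem}

\begin{proof}
The Fourier coefficients of a form in $W^s$ lie in $W^s(\Sigma)$, so the first claim follows from Lemma \ref{lem:ball}. For the second, note that $c_{a,\Theta}(F)=\ip{F,f}$ for a smooth $f$ with compact support in $\Sigma\times E$. By hypothesis $P^pf\neq0$, and so $c_{a,\Theta}(P^pf)=\norm{P^pf}^2\neq0$.
\end{proof}

The expansion only sees $\Sigma\times E$. To control $F$ on the rest of $\Omega$ we need more information.

\begin{defn}
A form $F\in A^2_{p,0}(\Omega)$ is \emph{tame} if it is smooth on $\overline\Omega\setminus K$ and, for every $k$, $X^kF$ is square-integrable near each component of $K$.
\end{defn}

\begin{lem}\label{lem:tame}
Let $F$ be tame, and suppose that all of its exponents satisfy $\re a\geq b$, where $b>-1$. Then $|\nabla^jX^kF|\leq C_{j,k}|z|^{b-j}$ near $K$ for all $j,k\geq0$, and $F\in W^s$ for all $s<1+b$.
\end{lem}

\begin{proof}
Near $S$ put $d=\rho/|z|$. Then $\delta\asymp|z|d$, and
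\begin{equation}\label{eq:d}
d=\cos\theta+O(|z|),\qquad\partial_\xi d=\sin\theta+O(|z|),\qquad\partial_\xi\theta=-1.
\end{equation}
Fix a small $\epsilon>0$ and let $G=X^kF$. The mean value inequality gives $|G|\leq C_k\delta^{-2}$. Hence
\begin{equation}\label{eq:crude}
|z|^{-b}|G|\leq C_kd^{-4-b}
\end{equation}
wherever $|z|$ is at least a fixed multiple of $d$.

Now take a point with $|z|<\epsilon d$. By \eqref{eq:d}, the set $\set{te^{i\theta}:0<t\leq\epsilon d}\times E$ lies in $\Sigma\times E$, and all values of $d$ on it are comparable. The function $|z|^{-b}|G|$ is plurisubharmonic, and it is bounded on this set by \eqref{eq:ray}. Lemma \ref{lem:max} shows that \eqref{eq:crude} holds at this point as well.

Cauchy's estimates now give $|\nabla^jX^kF|\leq C_{j,k}|z|^{b-j}d^{-4-b-j}$. The power of $d$ does not depend on $k$, and $X=\partial_\xi$ on holomorphic forms. On $|\theta|\leq\frac\pi4$ we have $d\asymp1$. Outside this sector $d$ decreases at a rate bounded below along the $\xi$-segments that lead to the boundary. Integrating along these segments more than $4+b+j$ times removes the power of $d$. Since $\delta\leq C|z|$, the last claim follows by applying \eqref{eq:JK} to the derivatives of $F$.
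\end{proof}

\section{Boundaries that are not Levi-Flat}\label{sec:nonflat}

In this section $\partial\Omega$ is not Levi-flat. We do not need $\dbar$ to have closed range. The following substitute, in the spirit of the finiteness theorems of \cite{Hor65}, will suffice.

\begin{lem}\label{lem:dbar}
Let $\mathcal E$ be a Hermitian holomorphic vector bundle on $M$ that is flat near $K$, and let $Y\subset\overline\Omega\setminus K$ be compact. Let $\mathcal Z_Y$ be the space of $\dbar$-closed $\mathcal E$-valued $(0,1)$-forms in $L^2(\Omega)$ supported in $Y$. Then $\mathcal B_Y=\mathcal Z_Y\cap\dbar L^2(\Omega,\mathcal E)$ is closed and has finite codimension in $\mathcal Z_Y$.
\end{lem}

\begin{proof}
Near $K$, the function $|z|^2+|z|^3e^\theta$ is $C^2$ on $\overline\Omega$ and strictly plurisubharmonic off $K$. Cut it off and add a large multiple of a function from Lemma \ref{lem:type}. This gives $\varphi\in C^2(\overline\Omega)$ that is strictly plurisubharmonic on a neighborhood of $\partial\Omega$ in $\overline\Omega$, except on $K$.

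Multiply the metric of $\mathcal E$ by $e^{-A\varphi}$ with $A$ large. The $L^2$ spaces do not change, and the curvature becomes Nakano positive on $\overline\Omega\setminus K$ outside the interior of a compact set $Q\subset\Omega$. The Morrey--Kohn--H\"ormander inequality gives, for every compact $Y'\subset\overline\Omega\setminus K$,
\begin{equation}\label{eq:basic}
\norm\alpha_{L^2(Y')}\leq C_{Y'}\left(\norm{\dbar^*\alpha}+\norm\alpha_{L^2(Q)}\right),\qquad\alpha\in\ker\dbar\cap\dom\dbar^*.
\end{equation}
Let $\mathcal H$ be the closure in $L^2(\Omega)\oplus L^2(Q)$ of the set of pairs $(\dbar^*\alpha,\alpha|_Q)$ for such $\alpha$. Apply \eqref{eq:basic} to a neighborhood $Y'$ of $Q$. Interior ellipticity and Rellich's lemma show that the second projection is compact on $\mathcal H$. So the first projection $\pi$ has closed range and finite-dimensional kernel.

By \eqref{eq:basic}, each $g\in\mathcal Z_Y$ defines a bounded functional $\alpha\mapsto\ip{\alpha,g}$ on $\mathcal H$. The requirement that it vanish on $\ker\pi$ amounts to finitely many continuous linear conditions on $g$. When they hold, there is $v\in L^2$ with $\ip{\alpha,g}=\ip{\dbar^*\alpha,v}$ for all $\alpha\in\ker\dbar\cap\dom\dbar^*$. Both sides vanish when $\alpha\perp\ker\dbar$, so $\dbar v=g$.
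\end{proof}

We will use local regularity for the $\dbar$-Neumann problem at a point $x$ of finite type \cite{Koh72,KoNi65}, in the following form. Let $\mathcal D=\dom\dbar\cap\dom\dbar^*$. Suppose that $\alpha\in\mathcal D$, that $g$ is smooth on $\overline\Omega$ near $x$, and that $\ip{\dbar\alpha,\dbar\beta}+\ip{\dbar^*\alpha,\dbar^*\beta}=\ip{g,\beta}$ for all $\beta\in\mathcal D$ supported near $x$. Then $\alpha$ is smooth on $\overline\Omega$ near $x$.

\begin{prop}\label{prop:tame}
If $f\in C^\infty_{p,0}(\overline\Omega)$, then $F=P^pf$ is tame.
\end{prop}

\begin{proof}
\emph{Step 1: localization.} Let $Y$ be the complement in $\overline\Omega$ of an arbitrarily small neighborhood of $K$, and apply Lemma \ref{lem:dbar} to the bundle of $(p,0)$-forms. Since $f-F\perp A^2_{p,0}(\Omega)$, the open mapping and Riesz theorems give $\alpha\in\mathcal B_Y$ with
\begin{equation}\label{eq:alpha}
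\ip{v,f-F}=\ip{\dbar v,\alpha}\quad\text{whenever $v\in L^2$ and }\dbar v\in\mathcal Z_Y.
\end{equation}
If $\chi$ is a cutoff function supported in the relative interior of $Y$, then \eqref{eq:alpha} shows that $\chi\alpha\in\mathcal D$. Where $\chi\equiv1$, we have $\dbar(\chi\alpha)=0$ and $\dbar^*(\chi\alpha)=f-F$. Local regularity, with $g=\dbar f$, shows that $\alpha$ is smooth in the relative interior of $Y$. Hence $F$ is smooth on $\overline\Omega\setminus K$.

Fix $S$ and $k$. Let $D=\Omega\cap\{|z|<c\}$ with $c$ small, and let $\mathcal A=A^2_{p,0}(D)$. Take $\chi$ supported in $\{|z|<c\}$ and equal to $1$ near $S$, and take $Y$ large enough. Using $v=\chi H$ in \eqref{eq:alpha}, we find a form $f'$, smooth on $\overline D$, with
\begin{equation}\label{eq:local}
\ip{F,H}_D=\ip{f',H}_D\quad\text{for all }H\in\mathcal A.
\end{equation}
Explicitly, $f'=\chi f+(1-\chi)F-(\dbar\chi\wedge)^*\alpha$.

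\emph{Step 2: integration by parts.} We adapt the vector field method of \cite{Bar86b,BoSt91}. On $\partial\Omega$ near $S$ use the coordinates $y=\im u$ and $\zeta$. There $\partial_\xi\rho=y+O(y^2)$ and $\partial_\eta\rho=O(y^2)$. So $-\partial_\eta\rho/\partial_\xi\rho$ extends from $\partial\Omega$ to a smooth real function $\beta$ that vanishes on $S$.

The real field $L=\partial_\eta+\beta\partial_\xi$ is tangent to $\partial\Omega$ and annihilates $z$, so its flow preserves $D$. We may therefore integrate by parts without boundary terms whenever both factors and their $L$-derivatives are in $L^2(D)$. The operator $Z=(i+\beta)^{-1}L$ agrees with $X$ on holomorphic forms. Its formal adjoint is
\[
Z^*=(1+b_1)Z+b_0,
\]
where $b_0$ and $b_1$ are smooth and vanish on $S$. These functions and all their $L$-derivatives are $O(c)$ on $D$.

\emph{Step 3: resolvents.} Give $\mathcal A^j=\set{G:G,XG,\dots,X^jG\in\mathcal A}$ its graph norm. By Step 2, $|\im\ip{XG,G}|\leq Cc\norm G_{\mathcal A^1}^2$. Thus $\norm{(X\pm i)G}\geq\frac12\norm G_{\mathcal A^1}$ when $c$ is small.

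The maps $X\pm i:\mathcal A^1\to\mathcal A$ are also onto. Indeed, given $H\in\mathcal A$, set
\[
G(z,\zeta)=\mp i\int_0^\infty e^{-t}H(z,\zeta\pm it)\,dt
\]
on the sector $|\theta|<\frac\pi3$, which is invariant under $\partial_\eta$. There $G$ is holomorphic and square-integrable, and $(X\pm i)G=H$. By \eqref{eq:d}, each remaining point of $D$ is joined to the sector by a $\xi$-segment in $D$ of length $\frac\pi2$. Solving the differential equation along these segments continues $G$ holomorphically to $D$, and Minkowski's inequality gives $G\in L^2(D)$.

It follows that $(X\pm i)^k:\mathcal A^k\to\mathcal A$ are isomorphisms whose inverses are bounded independently of $c$.

\emph{Step 4: conclusion.} On $\mathcal A^k$, the operator $(Z^*+i)^k$ differs from $(X+i)^k$ by an operator of norm $O(c)$ into $L^2(D)$. Let $P_D$ be the projection onto $\mathcal A$. For small $c$, the map $P_D(Z^*+i)^k:\mathcal A^k\to\mathcal A$ is then an isomorphism. Choose $G\in\mathcal A^k$ with $P_D(Z^*+i)^kG=P_D(Z^*+i)^kf'$. Integrating by parts and using \eqref{eq:local}, we obtain
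\[
\ip{G-F,(X-i)^kH}_D=0\quad\text{for all }H\in\mathcal A^k.
\]
By Step 3, $F=G\in\mathcal A^k$.
\end{proof}

\begin{thm}\label{thm:nonflat}
Let $\Omega$ be an admissible domain of dimension two whose boundary is not Levi-flat, and let $s>0$. Then $P^p$ maps $C^\infty_{p,0}(\overline\Omega)$ into $W^s$ if and only if $s<\min_Sr_p(\Lambda_S)$, where $S$ runs over the components of $K$.
\end{thm}

\begin{proof}
Let $r$ be this minimum. By Lemma \ref{lem:exponent}, the exponents of a square-integrable form satisfy $\re a>-1$, and hence $\re a\geq r-1$. For $s<r$ the claim follows from Proposition \ref{prop:tame} and Lemma \ref{lem:tame}.

Let $s\geq r_p(\Lambda_S)$. As in the proof of Theorem \ref{thm:model}, infinitely many of the terms allowed in \eqref{eq:expansion} have $a\notin\R$ and $-1<\re a\leq s-1$. They are holomorphic and square-integrable on all of $\Omega\cap U$. Let $\chi\in C_c^\infty(U)$ equal $1$ near $S$, and let $k\geq s$ be an integer.

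Apply Lemma \ref{lem:dbar} to the bundle of $(p,0)$-forms tensored with $\mathcal O(-S)^k$. We use a smooth metric given near $S$ by $|v|^2/|z|^{2k}$, which is flat there. We obtain a nonzero finite combination $H$ of the above terms and a form $v\in L^2(\Omega)$ such that $\dbar v=\dbar(\chi H)$ and $v/|z|^k$ is square-integrable near $S$.

Near $S$ the form $v$ is holomorphic, and its exponents there satisfy $\re a>k-1$. So every exponent of $H$ is an exponent of $\chi H-v\in A^2_{p,0}(\Omega)$. Lemma \ref{lem:exponent} gives a smooth $f$ with $P^pf\notin W^s$.
\end{proof}

\section{Levi-Flat Boundaries}\label{sec:flat}

In this section $\partial\Omega$ is Levi-flat. We first show that $\Omega$ has a translation symmetry. For hypersurfaces in complex tori, compare \cite{Ohs06}.

\begin{lem}\label{lem:V}
On $\overline\Omega$, or on a double cover of it, there is a parallel real vector field $V$ that is tangent to the boundary and transverse to the Levi foliation off $K$. Near each component of $K$ it is a nonzero multiple of $\partial_\eta$. If a double cover is needed, its deck transformation reverses $V$.
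\end{lem}

\begin{proof}
Near $S$ the foliation $\mathcal F$ is given by $dz=m\,d\zeta$, where $m$ is bounded and holomorphic on $\{|z|<c\}\times\C$. By Liouville's theorem $m=m(z)$, and $m(0)=0$. The complex flow of $X+m\frac\partial{\partial z}$ preserves $\partial\Omega$, and it multiplies vectors normal to $S$ by $e^{m'(0)\zeta}$. So $m'(0)=i$ by \eqref{eq:normal}.

Let $\phi(z)=z+O(z^2)$ solve $\phi'/\phi=i/m$. Then $\phi e^{-i\zeta}$ is constant on leaves. Follow a leaf in $\partial\Omega$ as $\eta\to+\infty$ with $\xi$ fixed. We have $|z|=O(e^{-\eta})$, so \eqref{eq:normal} gives $e^{-\eta}\re(\phi e^{-i\zeta})=O(e^{-2\eta})$. Hence $\re(\phi e^{-i\zeta})=0$ on $\partial\Omega$, and
\begin{equation}\label{eq:scroll}
\Omega=\set{\re(\phi(z)e^{-i\zeta})>0}\quad\text{near }S.
\end{equation}
In particular, the parallel fields tangent to $\partial\Omega$ near $S$ are exactly the multiples of $\partial_\eta$.

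By real-analyticity, the germs of parallel fields tangent to $\partial\Omega$ form a local system on $\partial\Omega$, and we have just seen that its rank is one. It extends to $\overline\Omega$ because $\pi_1(\partial\Omega)\to\pi_1(\overline\Omega)$ is onto. A unit generator $V$ is defined up to sign.

The flow of $V$ preserves the Levi foliation. If $V$ is tangent to a leaf at one point, it is therefore tangent along the whole leaf, and that leaf is a line.
\end{proof}

The flow of $V$ consists of holomorphic isometries, so it commutes with $P^p$. Pulling back to a finite cover also commutes with $P^p$. For Ohsawa's domain in the product of $\mathbb P^1$ with an elliptic curve, the analog for functions of part (2) below was observed in \cite{ChSh15}.

\begin{prop}\label{prop:flat}
\begin{enumerate}
\item $P^pf$ is tame for all $f\in C^\infty_{p,0}(\overline\Omega)$.
\item Every holomorphic $(p,0)$-form in $W^1$ is parallel.
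\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $V$ is globally defined. We claim that a holomorphic form $F$ with $V^kF\in L^2$ for all $k$ is tame. Near $K$, $VF$ is a constant multiple of $XF$. Off $K$, the field $JV$ is transverse to $\partial\Omega$, and
\[
|(JV)^k\nabla^jF|=|\nabla^jV^kF|\leq C_{j,k}\delta^{-2-j}.
\]
Repeated integration along $JV$ shows that $\nabla^jF$ is locally bounded on $\overline\Omega\setminus K$. This proves the claim. Since $V^kP^pf=P^pV^kf$, (1) follows.

For (2), we may mollify $F$ along the flow and so assume that it is tame. By Lemma \ref{lem:exponent}, each exponent is either zero or has positive real part. For fixed $|\theta|<\frac\pi2$, the series \eqref{eq:expansion} therefore tends to its part with $a=0$ as $z\to0$, and this part is parallel. Since $XF$ is bounded by Lemma \ref{lem:tame}, the convergence is uniform in $\Omega$. So $|F|$ extends continuously to $\overline\Omega$ and is constant on each component of $K$.

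Let $Y$ be the set where $|F|$ attains its maximum. Suppose that $Y\cap\Omega=\emptyset$. By Lemma \ref{lem:max}, $Y$ misses $K$, and by the maximum principle it is a union of leaves. Consider the union of all leaves whose distance from $K$ in $\partial\Omega$ is at least $\dist(Y,K)$. This set is closed and invariant under $V$, so by transversality it is also open. That contradicts the connectedness of $\partial\Omega$. Hence $|F|$ has an interior maximum and is constant. Taking the Laplacian of $|F|^2$ gives $\nabla F=0$.
\end{proof}

Suppose that $P^p$ has order $r\in(0,1)$. Lemmas \ref{lem:exponent} and \ref{lem:tame}, together with Proposition \ref{prop:flat}(1), give
\begin{equation}\label{eq:b}
b:=r-1=\inf\set{\re a:a\text{ is an exponent of a form in }A^2_{p,0}(\Omega)}.
\end{equation}

\begin{prop}\label{prop:flat0}
$P^0$ does not have order $r\in(\frac12,1)$.
\end{prop}

\begin{proof}
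Otherwise $-\frac12<b<0$, and there is a tame function $F$ with an exponent satisfying $\re a<\frac b2$. By Lemma \ref{lem:tame}, $|F|=O(|z|^b)$ near $K$, so $F^2\in A^2(\Omega)$. By \eqref{eq:b}, $F^2$ satisfies \eqref{eq:ray}. Then $F$ satisfies \eqref{eq:ray} with $\frac b2$ in place of $b$, a contradiction.
\end{proof}

For $p=1$ we need the global structure of $\Omega$. Suppose that $V$ is globally defined. We use flat coordinates $(z,\zeta)$ with $V=\partial_\eta$, scaled so that \eqref{eq:scroll} holds near one fixed curve $S$. The transition maps are Euclidean motions in $z$ and translations in $\zeta$. For $T>0$, let $\mathbb A_T$ be the annulus $\set{\sigma\in\C:|\im\sigma|<\frac\pi2}/T\Z$.

\begin{lem}\label{lem:bundle}
The flow of $V$ has a finite period $T$. There are a compact Riemann surface $C$ and a set $C^\circ=C\setminus\{x_1,\dots,x_l\}$ with the following properties.
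\begin{enumerate}
\item Apart from finitely many complex curves, $\Omega$ is an $\mathbb A_T$-bundle over $C^\circ$. It has local coordinates $(z,\sigma)$ with $V\sigma=1$, and its transition maps change $\sigma$ by real constants. The points $x_j$ correspond to the omitted curves and to the components of $K$.
\item The flat metric $|dz|^2$ on $C^\circ$ has a cone point of some angle $2\pi\mu_j>0$ at $x_j$.
\item $(dz)^q$ is single-valued on $C^\circ$ for some $q\in\{1,2,3,4,6\}$.
\end{enumerate}
\end{lem}

\begin{proof}
On the universal cover of $\partial\Omega$, the function $z$ is single-valued and equivariant under a group $G$ of orientation-preserving motions of $\C$. Since $\mathcal F$ is invariant under $X$, it is given at each point $y$ of this cover by $i\,d\zeta=\omega_y$, where $\omega_y$ is a germ of meromorphic one-form in $z$. This germ has a pole exactly when $y$ lies over $K$.

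There is $\epsilon>0$ such that each $\omega_y$ extends meromorphically to the disc of radius $\epsilon$ about $z(y)$, and every germ of the extension is again some $\omega_{y'}$. Near $K$ this follows from \eqref{eq:scroll}. Elsewhere it follows by compactness, because $z$ is a submersion on $\partial\Omega\setminus K$. By the monodromy theorem, the $\omega_y$ are the germs of a single meromorphic form $\omega$ on $\C$, and $z$ is onto.

So $G$ acts cocompactly and preserves the nonempty discrete set of poles of $\omega$. It is therefore a crystallographic group, and its rotation parts are $q$-th roots of unity for some $q\in\{1,2,3,4,6\}$. In particular $\re\Lambda_S\subset\frac{2\pi}q\Z$, so $\Lambda_S$ contains a nonzero imaginary number. The flow of $V$ is then periodic near $S$, and hence everywhere. Let $T$ be its least period.

The parallel field $\partial_\xi$ is tangent to $K$ and transverse to $\partial\Omega\setminus K$. By \eqref{eq:scroll}, its orbits near $S$ cross $\Omega$ in time $\pi$. Let $N$ be the component of $\partial\Omega\setminus K$ through which they enter. The exit time is real-analytic where it is finite. By transversality, the set where it is locally equal to $\pi$ is open and closed in $N$, so it is all of $N$. The orbits from $N$ sweep out an open subset of $\Omega$, which is also closed because $\overline N\subset N\cup K$. Thus $\Omega\cong N\times(0,\pi)$.

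A leaf in $N$ is locally a graph $\zeta=\lambda(z)$, and we set $\sigma=\frac{\pi i}2-i(\zeta-\lambda(z))$. A different choice of leaf changes $\sigma$ by a real constant. The circle action on $N$ is locally free, and its stabilizers act by rotations in $z$. So its exceptional orbits are isolated and give cone points in the quotient. By \eqref{eq:scroll}, near each component of $K$ the action is free and the quotient is a punctured cone. Filling in these punctures gives $C$.
\end{proof}

\begin{prop}\label{prop:flat1}
If $P^1$ has order $r\in(\frac12,1)$, then $r\in\set{\frac6{11},\frac47,\frac35,\frac23,\frac34}$.
\end{prop}

\begin{proof}
Let $b=r-1$, and apply Lemma \ref{lem:bundle} to $\Omega$ or to its double cover. Let $g$ be the genus of $C$. By Gauss--Bonnet,
\begin{equation}\label{eq:GB}
\textstyle\sum_j(\mu_j-1)=2g-2.
\end{equation}
Complex curves are removable for square-integrable holomorphic forms. Hence $A^2_{1,0}$ is the closed span of the forms
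\[
F=h(z)e^{2\pi ik\sigma/T}d\zeta\quad\text{and}\quad F=h(z)e^{2\pi ik\sigma/T}dz,\qquad k\in\Z.
\]
Here $h$, respectively $h\,dz$, is any square-integrable holomorphic function, respectively one-form, on $C^\circ$ with multipliers $\kappa^k$, where $\kappa$ is a fixed unitary character of $\pi_1(C^\circ)$. These $F$ are eigenforms of $V$, so they are tame.

Let $t$ be the distance to $\{x_1,\dots,x_l\}$. We claim that
\begin{equation}\label{eq:growth}
|h|=O(t^b)\quad\text{whenever }k\neq0.
\end{equation}
Without a double cover, this follows from \eqref{eq:b} and Lemma \ref{lem:tame}. On a double cover with deck transformation $\iota$, the form $F+\iota^*F$ descends to $\Omega$. The exponents of its two summands have opposite nonzero imaginary parts, so they cannot cancel, and the same argument applies.

In the other direction, \eqref{eq:ray} and \eqref{eq:b} show that there is no $b'>b$ with $|h|=O(t^{b'})$ for all $h$ and all $k\in\Z$.

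Suppose that $h$ is one of the functions, with $k\neq0$. Since $b>-\frac12$, \eqref{eq:growth} shows that $h^2$ is another one. Repeating this gives $|h|=O(t^{b/2^m})$ for all $m$. So $h$ has nonnegative order at each $x_j$, and $|h|$ is constant.

\emph{Case 1: $\kappa$ has infinite order.} Then there is no nonzero such function for any $k\neq0$. Let $e^{2\pi i\beta_j}$ be the multiplier of $\kappa$ around $x_j$.

If $g=0$, Dirichlet's approximation theorem gives $k\neq0$ such that $k\beta_j\equiv\epsilon_j$ modulo $\Z$ with $|\epsilon_j|<\min\{\mu_j,1/l\}$. Then $\sum\epsilon_j=0$. In a coordinate $w$ in which all $x_j$ are finite, $\prod(w-x_j)^{\epsilon_j}$ is a function of the excluded kind. So $g\geq1$.

For fixed $k$, the least order at $x_j$ that is compatible with square-integrability is the number $o_j(k)\in(-\mu_j,1-\mu_j]$ congruent to $k\beta_j$ modulo $\Z$. Our functions are the sections of a line bundle of degree $-\sum o_j(k)$, which is at least $2g-2$ by \eqref{eq:GB}. As there are no nonzero sections, the Riemann--Roch theorem forces $g=1$ and $o_j(k)=1-\mu_j$ for all $j$ and all $k\neq0$.

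Comparing $k=1$ with $k=2$ shows that all $\beta_j$ and $\mu_j$ are integers. By \eqref{eq:GB}, every $\mu_j$ equals $1$. Then every $h$, of either kind and for any $k$, has integer orders greater than $-1$ and is bounded. This contradicts $b<0$.

\emph{Case 2: $\kappa$ has finite order.} Replace $C$ by the cyclic branched cover on which $\kappa$ is trivial, and keep the notation $g$, $x_j$, $\mu_j$. Equation \eqref{eq:GB} and Lemma \ref{lem:bundle}(3) still hold. Every square-integrable holomorphic function or one-form on the new $C^\circ$ is a finite sum of those considered above with $k\neq0$.

So the square-integrable functions are constant, and $b$ is the best exponent in \eqref{eq:growth} for the square-integrable one-forms. These are the holomorphic one-forms on $C$. One that vanishes to order $o$ at $x_j$ has $|h|\asymp t^{(o+1)/\mu_j-1}$ there. As $b<0$, we must have $g\geq1$. The holomorphic one-forms then have no common zero, so
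\[
r=\min_j\frac1{\mu_j}.
\]
Say $r=1/\mu_1$, so that $1<\mu_1<2$.

The square-integrable functions are the sections of the divisor $\sum(\lceil\mu_j\rceil-1)x_j$. Since $\mu_1\notin\Z$, its degree $d$ exceeds $2g-2$. Riemann--Roch gives $1=d-g+1$, and hence $g=d=1$. Thus $\mu_j\leq1$ for all $j\neq1$.

The meromorphic $q$-differential $(dz)^q$ has order $q(\mu_j-1)$ at $x_j$, so $x_1$ is its only zero. An elliptic function cannot have exactly one zero, counted with multiplicity. Therefore $\mu_1=1+m/q$ with $2\leq m<q$ and $q\in\{3,4,6\}$. This leaves $\mu_1\in\set{\frac43,\frac32,\frac53,\frac74,\frac{11}6}$.
\end{proof}

The last step excludes $r=\frac67$ and $r=\frac45$. The same obstruction forbids a triangulation of the torus with vertex degrees $5,6,\dots,6,7$; see \cite{IKRSS13}.

\section{Levi-Flat Examples}\label{sec:examples}

\begin{prop}\label{prop:infinity}
There is an admissible domain in a flat complex two-torus on which $P^0$, $P^1$ and $P^2$ all have order $\infty$.
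\end{prop}

\begin{proof}
Fix a lattice $\Lambda$, with Weierstrass sigma function $\sigma_\Lambda$, and a point $z_0\notin\Lambda$. The function $\phi(z)=e^{\beta z}\sigma_\Lambda(z-z_0)/\sigma_\Lambda(z)$ has one simple zero and one simple pole modulo $\Lambda$, and $\phi(z+\lambda)=c_\lambda\phi(z)$ for constants $c_\lambda$. Choose $\beta\in\C$ so that all $c_\lambda$ are positive. They are not all equal to $1$, since there is no elliptic function of degree one. Choose $T>0$ so that $T^{-1}\log c_\lambda$ is irrational for some $\lambda$. As in \cite{Nem99,Ohs06}, set
\[
\Omega=\set{\re(\phi(z)e^{-i\zeta})>0}\subset\C/\Lambda\times\C/(2\pi\Z+iT\Z).
\]
The boundary is real-analytic; near the pole use the reciprocal of $\phi e^{-i\zeta}$.

Let $\sigma$ be the principal logarithm of $\phi e^{-i\zeta}$. Adding $-\log\cos\im\sigma$ to a strictly subharmonic exhaustion function of the twice-punctured torus shows that $\Omega$ is Stein. The boundary contains an elliptic curve, so $\Omega$ is admissible by Proposition \ref{prop:hyperconvex}.

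Expand $F\in A^2(\Omega)$ as $\sum h_k(z)e^{2\pi ik\sigma/T}$. Each $h_k$ is locally square-integrable, hence entire, and $h_k(z+\lambda)=c_\lambda^{-2\pi ik/T}h_k(z)$. So $h_k$ is bounded, hence constant, and it vanishes when $k\neq0$. Thus $P^p$ replaces each coefficient by its mean value, and it is continuous in every $W^s$.
\end{proof}

\begin{prop}\label{prop:sporadic}
Each $r\in\set{\frac6{11},\frac47,\frac35,\frac23,\frac34}$ belongs to $R_1$.
\end{prop}

\begin{proof}
\emph{The base.} Start with the torus made of two equilateral triangles, which has one vertex. Add a second vertex in one of four ways:
\begin{itemize}
\item subdivide an edge;
\item subdivide a face;
\item slit an edge and glue in a rhombus, made of two triangles, whose two sides at one obtuse corner have been identified;
\item do the same with an acute corner.
\end{itemize}
The resulting vertex degrees are $(8,4)$, $(9,3)$, $(10,2)$ and $(11,1)$. Make all triangles equilateral and put $q=6$. The slit construction applied to the one-square torus, with a square inserted, gives degrees $(7,1)$; here put $q=4$.

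In each case we obtain a Riemann surface $C$ of genus one with a flat cone metric $|dz|^2$. One cone angle $2\pi\mu_1$ exceeds $2\pi$ and the other is less than $2\pi$. The five values of $r=1/\mu_1$ are those in the statement. Let $C^\circ$ be $C$ without its vertices, edge midpoints and face centers, and let $t$ be the distance to these points.

\emph{The domain.} Consider the corresponding regular tiling of the plane. A torus has Euler characteristic zero, so there is a periodic meromorphic one-form $\omega$ whose poles are simple, with residue $1$ at the vertices and face centers and residue $-1$ at the edge midpoints. By averaging, we make $\omega$ invariant under all orientation-preserving symmetries of the tiling. It then defines a form on $C^\circ$.

Put $\Omega=C^\circ\times\mathbb A_1$, which is Stein. On the larger product $C^\circ\times(\{|\im\sigma|<\frac{3\pi}4\}/\Z)$ use the flat metric $|dz|^2+|d\zeta|^2$, where $d\zeta=i(d\sigma-\omega)$.

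Near a puncture of angle $2\pi\mu$, center $z$ at the puncture and write $\omega=d\log\phi(z)$, where $\phi$ has a simple zero or pole. At a vertex we have $\phi(e^{2\pi i/q}z)=e^{2\pi i/q}\phi(z)$, and at the other punctures $\mu=1$. Hence the formula $\zeta=i(\sigma-\log\phi(z))$ identifies the part of the larger product over $0<|z|<c$ isometrically with
\[
\set{0<|z|<c,\ |\arg(\phi e^{-i\zeta})|<\tfrac{3\pi}4}\subset M_\Lambda,\qquad\Lambda=2\pi\mu\Z+i\Z.
\]
Glue in $\{|z|<c\}\subset M_\Lambda$ along this set, at every puncture. The graph of the gluing map is closed, so the result is a Hausdorff flat K\"ahler surface. In each new chart $\Omega=\{\re(\phi e^{-i\zeta})>0\}$. So $\Omega$ is relatively compact, and its boundary is real-analytic and contains elliptic curves. By Proposition \ref{prop:hyperconvex} it is admissible.

\emph{The projection.} A square-integrable holomorphic function on $C^\circ$ has at most one pole, and that pole is simple. It is therefore constant. The square-integrable holomorphic one-forms are the multiples of the nowhere vanishing form $h\,dz$ on $C$. We have $|h|+t|\nabla h|=O(t^{r-1})$, and $|h|\asymp t^{r-1}$ at the first vertex. By \eqref{eq:ray}, and since $X$ annihilates it, $h\,dz$ has the exponent $r-1$. By Lemma \ref{lem:exponent}, $P^1f\notin W^r$ for some smooth $f$.

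The volume form is a product, so for $f=f_1dz+f_2d\zeta$ we have $P^1f=H_1(\sigma)h\,dz+H_2(\sigma)d\zeta$. Up to constants, $H_1$ and $H_2$ are the Bergman projections on $\mathbb A_1$ of $\int_Cf_1\bar h$ and $\int_Cf_2$.

Let $0<s<r$. The real fields along the fibers $\mathbb A_1$ have bounded length, so interpolation gives $W^s(\Omega)\subset L^2(C;W^s(\mathbb A_1))$. The Bergman projection of an annulus is bounded on $W^s$, and hence $\norm{H_j}_{W^s}\leq C\norm f_{W^s}$. Finally, $\delta\leq Ct\cos\im\sigma$ and $|d\sigma|\leq C/t$. Therefore
\[
\delta^{1-s}|\nabla P^1f|\leq Ct^{r-1-s}(\cos\im\sigma)^{1-s}\sum_{j=1}^2\left(|H_j|+|H_j'|\right).
\]
Since $t^{r-1-s}\in L^2(C)$, applying \eqref{eq:JK} on $\Omega$ and on $\mathbb A_1$ shows that $P^1$ is continuous in $W^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
All of the listed values occur, by Theorem \ref{thm:model}, Corollary \ref{cor:values} and Propositions \ref{prop:infinity} and \ref{prop:sporadic}. Conversely, let $\Omega$ be admissible of dimension two.

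If $\partial\Omega$ is not Levi-flat, Theorem \ref{thm:nonflat} shows that $P^p$ does not preserve $C^\infty_{p,0}(\overline\Omega)$. It also shows that the order of $P^p$, if it has one, is among the numbers in Corollary \ref{cor:values}.

Let $\partial\Omega$ be Levi-flat. If $P^p$ maps $C^\infty_{p,0}(\overline\Omega)$ into $W^1$, then by Proposition \ref{prop:flat}(2) and density, $A^2_{p,0}(\Omega)$ consists of parallel forms. These are smooth on $\overline\Omega$, so no order in $(1,\infty)$ is possible. The orders in $(\frac12,1)$ are settled by Propositions \ref{prop:flat0} and \ref{prop:flat1}.
\end{proof}

\end{document}
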